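\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Word}{\mathcal{W}}
\newcommand{\Max}{\mathcal{K}}
\newcommand{\Free}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Khintchine type inequalities by truncation]
{Khintchine type inequalities for free groups \\ by spectral truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a homogeneous polynomial of degree $d$ in the generators
of a free group, with operator coefficients. A theorem of Parcet
and Pisier computes its $L_p$ norm for $1 \le p \le \infty$, up to
a constant depending only on $d$, from the $d+1$ block matrices
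obtained by cutting each word in two. We give a short,
self-contained proof with constant $d+1$. It rests on the fact that
truncating the singular values of one of these matrices multiplies
each of the others by a contraction. Hence all of them can be
truncated in turn, and an integration over the truncation level
derives the case $2 < p < \infty$ from the cases $p=2$ and
$p=\infty$. The same argument gives the complete boundedness of the
natural projection and the analogous result for reduced words of
length $d$.
\end{abstract}

\maketitle

\section*{Introduction}

By Khintchine's inequalities, the $L_p$ norm of a Rademacher sum is
comparable to the Euclidean norm of its coefficients for $1 \le p <
\infty$. For coefficients $a_1, \ldots, a_n$ in a Schatten class,
Lust-Piquard \cite{L} and Lust-Piquard and Pisier \cite{LP} showed
that two quantities are needed, the norms of the row and of the
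column with entries $a_i$: $$\Big\| \Big( \sum_{i=1}^n a_i a_i^*
\Big)^{1/2} \Big\|_p \qquad \mbox{and} \qquad \Big\| \Big(
\sum_{i=1}^n a_i^* a_i \Big)^{1/2} \Big\|_p.$$ One takes their
maximum for $p \ge 2$, and the dual norm, an infimum over
decompositions, for $p \le 2$. Haagerup and Pisier \cite{HP} proved
that this description holds at $p=\infty$ when the Rademacher
functions are replaced by the generators of a free group. Our
subject is its extension to polynomials of any degree $d \ge 1$.

\vskip3pt

Write $\Sigma = \{g_1, \ldots, g_n\}$ for the generators of the free
group $\Free_n$, $\lambda$ for its left regular representation and
$\tau$ for the canonical trace on $\lambda(\Free_n)''$. Let
$\Sigma^k$ be the set of strings of $k$ letters, and let
$\Word_p(n,d)$ be the span in $L_p(\tau)$ of the $\lambda(w)$ with
$w \in \Sigma^d$. Coefficients are taken in $L_p(\varphi)$, where
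$\varphi$ is a normal semi-finite faithful trace on a von Neumann
algebra $\M$. A family $a = (a_w)_{w \in \Sigma^d}$ in
$L_p(\varphi)$ determines $d+1$ rectangular matrices $$[a]_k =
\big( a_{uv} \big)_{u \in \Sigma^k, \, v \in \Sigma^{d-k}} \qquad
(0 \le k \le d),$$ whose $L_p$ norms are computed with the trace
$\mathrm{Tr} \otimes \varphi$. We set $$\begin{array}{lcl}
\displaystyle \|a\|_{\Max_p} = \max_{0 \le k \le d} \big\| [a]_k
\big\|_p & \qquad & \mbox{for} \ 2 \le p \le \infty, \\
\displaystyle \|a\|_{\Max_p} = \inf_{a = a^0 + \cdots + a^d} \,
\sum_{k=0}^d \big\| [a^k]_k \big\|_p & \qquad & \mbox{for} \ 1 \le
p \le 2. \end{array}$$ The corresponding operator space
$\Max_p(n,d)$ is the intersection (for $p \ge 2$) or the sum (for
$p \le 2$) of the rectangular Schatten classes $C_p^{n^k} \otimes_h
R_p^{n^{d-k}}$, $0 \le k \le d$. We prove the main theorem of
Parcet and Pisier \cite{PP} in the following form.

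\begin{main}
Every family $a = (a_w)_{w \in \Sigma^d}$ in $L_p(\varphi)$
satisfies $$\begin{array}{rclcl} \|a\|_{\Max_p} \ \le &
\displaystyle \Big\| \sum_{w \in \Sigma^d} a_w \otimes \lambda(w)
\Big\|_p & \le \ (d+1) \|a\|_{\Max_p} & \quad & \mbox{if} \ 2 \le p
\le \infty, \\ \displaystyle \frac{1}{d+1} \|a\|_{\Max_p} \ \le &
\displaystyle \Big\| \sum_{w \in \Sigma^d} a_w \otimes \lambda(w)
\Big\|_p & \le \ \|a\|_{\Max_p} & \quad & \mbox{if} \ 1 \le p \le
2. \end{array}$$ In particular, $\Word_p(n,d)$ is completely
isomorphic to $\Max_p(n,d)$ with constants depending only on $d$.
The natural projection $\mathrm{P}$ of $L_p(\tau)$ onto
$\Word_p(n,d)$ has $\|\mathrm{P}\|_{cb} \le d+1$ for all $1 \le p
\le \infty$.
\end{main}

The case $p=\infty$ is due to Buchholz \cite{Bu}, and the
difficulty lies in the upper estimate for $2 < p < \infty$. The
proof in \cite{PP} iterates the inequality of degree one, passes
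through auxiliary complemented subspaces, and removes the resulting
transposed matrices by an induction based on Fell's absorption
principle. Junge, Parcet and Xu \cite{JPX} treat general free
products by a length reduction formula. Mei and Ricard \cite{MR}
obtain such a formula for finite $p$ from their free Hilbert
transforms. For even integers $p$, de la Salle \cite{S} gives a
proof by non-crossing partitions, with better growth in $d$.
Cadilhac and Ricard \cite{CR} deduce the result from Buchholz's
inequality, in the wider setting of fully symmetric spaces. They
prove that an optimal decomposition exists in $L_1$, determine its
algebraic form by duality, and then estimate the pieces. The bound
$d+1$ for $\mathrm{P}$ already appears in \cite[Remark 4.11]{CR}.

\vskip3pt

The proof below needs no induction on the degree, no extremal
decomposition and no interpolation theorem. We truncate $[a]_0,
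[a]_1, \ldots, [a]_d$ at the level $t$, one after the other. The
truncation of a matrix is both a left and a right multiple of it by
a contraction, and for this reason no step spoils the others. The
truncated polynomial is controlled in $L_\infty$ by Buchholz's
inequality, and the remainder is controlled in $L_2$ by Parseval's
identity. It only remains to integrate in $t$.

\vskip3pt

Two earlier ideas are behind this argument. For $d=1$, Dirksen and
Ricard \cite{DR} passed from $L_\infty$ to $L_p$ by cutting with
spectral projections of the row and column square functions, and we
follow their strategy. In numerical analysis, Bachmayr and
Schneider \cite[Section 3]{BS} threshold the matrices attached to a
scalar tensor successively, using a monotonicity property of
singular values which they trace to Hackbusch and K\"uhn. Lemma
\ref{Lemma-Simultaneous} adapts their procedure to operator
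coefficients, keeping the part below the threshold where they keep
the part above it. Our contribution is to observe that this carries
the strategy of \cite{DR} to every degree. Section
\ref{Section-Truncation} contains the truncation argument, which
does not involve the free group. In Section \ref{Section-Main} we
prove Buchholz's inequality for completeness, then the Theorem and
its version for reduced words.

\section{Preliminary results}
\label{Section-Truncation}

We use the spectral theorem, H\"older's inequality, the duality
$L_p^* = L_{p'}$ and the density of $L_2 \cap L_\infty$ in $L_p$
for $2 \le p < \infty$; see \cite{PX}. In this section $\Sigma$ is
any finite set and $d \ge 0$. Matrices and families have their
entries in $L_2(\varphi) \cap \M$, except for the contractions
$\mathrm{U}$ and $\mathrm{V}$, which are square matrices over $\M$.
We also write $\varphi$ for $\mathrm{Tr} \otimes \varphi$.

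\subsection{Truncation of one matrix}

Given a rectangular matrix $x$ and $t > 0$, let $$\delta_t(x) =
\inf \big\{ \|x - z\|_2 \, : \ \|z\|_\infty \le t \big\},$$ where
$z$ runs over the matrices of the same size. This is the classical
approximation functional of the couple $(L_2, L_\infty)$, see
\cite[Chapter 7]{BL}. Replacing $z$ by $\mathrm{U}z$ or
$z\mathrm{V}$, we see that contractions $\mathrm{U}, \mathrm{V}$
satisfy
\begin{equation} \label{Equation-Contraction}
\delta_t(\mathrm{U} x) \le \delta_t(x) \qquad \mbox{and} \qquad
\delta_t(x \mathrm{V}) \le \delta_t(x).
\end{equation}
Put $f_t(s) = t / \max\{s,t\}$ for $s \ge 0$. The \emph{truncation}
of $x$ at the level $t$ is
\begin{equation} \label{Equation-TwoSided}
x^{(t)} = x \, f_t(|x|) = f_t(|x^*|) \, x.
\end{equation}
The two expressions agree because $x (x^*x)^m = (xx^*)^m x$ for all
$m \ge 0$ and $f_t$ is continuous. Both $f_t(|x|)$ and $f_t(|x^*|)$
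are contractions.

\begin{lemma} \label{Lemma-Distance}
We have $\|x^{(t)}\|_\infty \le t$ and $\|x - x^{(t)}\|_2 =
\delta_t(x)$. For $2 < p < \infty$ and $\gamma_p = \frac12
p(p-1)(p-2)$, we also have
\begin{equation} \label{Equation-Integral}
\|x\|_p^p = \gamma_p \int_0^\infty \delta_t(x)^2 \, t^{p-3} \, dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $x = \omega |x|$ be the polar decomposition and let $h = (|x| -
t)_+$, which is in $L_1$ since $h \le |x|^2/t$. Then $x^{(t)} =
\omega \min\{|x|,t\}$ and $x - x^{(t)} = \omega h$. Thus
$\|x^{(t)}\|_\infty \le t$ and $\|x - x^{(t)}\|_2 = \|h\|_2$. If
$\|z\|_\infty \le t$, then $|\varphi(h \omega^* z)| \le t
\varphi(h)$, and so $$\|h\|_2^2 = \varphi(h \omega^* x) - t
\varphi(h) \le \mathrm{Re} \, \varphi \big( h \omega^* (x - z)
\big) \le \|h\|_2 \|x - z\|_2.$$ Hence $\delta_t(x) = \|h\|_2$.
Formula (\ref{Equation-Integral}) follows by integrating the
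identity $s^p = \gamma_p \int_0^\infty (s-t)_+^2 \, t^{p-3} \, dt$
against the spectral distribution of $|x|$.
\end{proof}

\subsection{Simultaneous truncation}

The matrices $[a]_k$ of a family $a = (a_w)_{w \in \Sigma^d}$ all
have the same $L_2$ norm, namely $\|a\|_2 = (\sum_w
\|a_w\|_2^2)^{1/2}$. The next lemma is the key step of the paper.

\begin{lemma} \label{Lemma-Simultaneous}
For every family $a$ and every $t > 0$, there is a family $b$ with
$$\max_{0 \le k \le d} \big\| [b]_k \big\|_\infty \le t \qquad
\mbox{and} \qquad \|a - b\|_2 \le \sum_{k=0}^d \delta_t \big( [a]_k
\big).$$
\end{lemma}

\begin{proof}
Given a family $c$, let $\Pi_k c$ be the family whose $k$-th matrix
is the truncation of $[c]_k$ at the level $t$. By
(\ref{Equation-TwoSided}) there are contractions $\mathrm{U},
\mathrm{V}$ such that $$(\Pi_k c)_{uv} = \sum_{v' \in \Sigma^{d-k}}
c_{uv'} \mathrm{V}_{v',v} = \sum_{u' \in \Sigma^k}
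\mathrm{U}_{u,u'} \, c_{u'v} \qquad (u \in \Sigma^k, \ v \in
\Sigma^{d-k}).$$ The first sum acts only on the last $d-k$ letters,
and these belong to the column index of $[c]_j$ when $j \le k$. The
second acts only on the first $k$ letters, and these belong to the
row index of $[c]_j$ when $j \ge k$. In other words, $$[\Pi_k c]_j
= [c]_j \, (1 \otimes \mathrm{V}) \quad \mbox{for} \ j \le k,
\qquad [\Pi_k c]_j = (\mathrm{U} \otimes 1) \, [c]_j \quad
\mbox{for} \ j \ge k,$$ where $1$ is the identity matrix indexed by
$\Sigma^{|j-k|}$. By (\ref{Equation-Contraction}), it follows that
$\Pi_k$ increases neither $\|[c]_j\|_\infty$ nor $\delta_t([c]_j)$,
whatever the value of $j$.

Now let $a^0 = a$, $a^{k+1} = \Pi_k a^k$ for $0 \le k \le d$, and
$b = a^{d+1}$. This monotonicity and Lemma \ref{Lemma-Distance}
give $$\big\| [b]_k \big\|_\infty \le \big\| [a^{k+1}]_k
\big\|_\infty \le t, \qquad \|a^k - a^{k+1}\|_2 = \delta_t \big(
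[a^k]_k \big) \le \delta_t \big( [a]_k \big).$$ Summing the last
inequality over $k$ completes the proof.
\end{proof}

\begin{proposition} \label{Proposition-Interpolation}
Let $T$ be a linear map sending families to matrices of a fixed
size, with entries in the space $L_2 \cap L_\infty$ of a possibly
different semi-finite algebra. Suppose that $\|Ta\|_2 \le \|a\|_2$
and $\|Ta\|_\infty \le \mathrm{C} \|a\|_{\Max_\infty}$ for all $a$,
where $\mathrm{C} \ge d+1$. Then $$\|Ta\|_p \le \mathrm{C} \,
\|a\|_{\Max_p} \qquad \mbox{for} \ 2 \le p < \infty.$$
\end{proposition}

\begin{proof}
We may assume $p > 2$. Fix $t > 0$ and take $b$ from Lemma
\ref{Lemma-Simultaneous}. Since $\|Tb\|_\infty \le \mathrm{C} t$,
we have $$\delta_{\mathrm{C}t}(Ta)^2 \le \|Ta - Tb\|_2^2 \le \|a -
b\|_2^2 \le (d+1) \sum_{k=0}^d \delta_t \big( [a]_k \big)^2.$$
Multiply by $\gamma_p t^{p-3}$ and integrate. By
(\ref{Equation-Integral}), this yields \[ \mathrm{C}^{2-p} \,
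\|Ta\|_p^p \le (d+1) \sum_{k=0}^d \big\| [a]_k \big\|_p^p \le
\mathrm{C}^2 \, \|a\|_{\Max_p}^p. \qedhere \]
\end{proof}

When $d=0$ a family is a single operator, and Proposition
\ref{Proposition-Interpolation} is a special case of the
Riesz--Thorin theorem. We shall use this case for the lower
estimate.

\section{Khintchine type inequalities for $\Word_p(n,d)$}
\label{Section-Main}

From now on $d \ge 1$. The Fourier coefficients of $y \in
L_p(\varphi \otimes \tau)$ are $$\widehat{y}(g) = (\id \otimes
\tau) \big( y \, (1 \otimes \lambda(g))^* \big) \in L_p(\varphi)
\qquad (g \in \Free_n).$$ They satisfy $\|\widehat{y}(g)\|_p \le
\|y\|_p$, and Parseval's identity reads $\|y\|_2^2 = \sum_g
\|\widehat{y}(g)\|_2^2$.

\subsection{The case $p = \infty$}

The following lemma is due to Buchholz \cite{Bu}, and its proof
goes back to Haagerup's argument for scalar coefficients \cite{H}.
In it, $\Sigma$ may be either the set of generators or the set of
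generators and their inverses. A string is \emph{reduced} if no two
adjacent letters are inverse to each other, which is automatic in
the first case.

\begin{lemma} \label{Lemma-Buchholz}
The following estimates hold.
\begin{itemize}
\item[(a)] If $a = (a_w)_{w \in \Sigma^d}$ is a family in $\M$ that
vanishes on non-reduced strings, then $$\Big\| \sum_{w \in
\Sigma^d} a_w \otimes \lambda(w) \Big\|_\infty \le \sum_{k=0}^d
\big\| [a]_k \big\|_\infty.$$

\item[(b)] If $y \in L_\infty(\varphi \otimes \tau)$, the matrix
$(\widehat{y}(uv))$, indexed by the reduced strings $u \in
\Sigma^k$ and $v \in \Sigma^{d-k}$, has norm at most
$\|y\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\M$ act on a Hilbert space $\mathcal{H}$. As an operator on
$\ell_2(\Free_n; \mathcal{H})$, $y$ has the block matrix
$(\widehat{y}(gh^{-1}))_{g,h}$. Keeping the rows $g = u$ and the
columns $h = v^{-1}$ proves (b).

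For (a), identify group elements with reduced strings. Given $r \in
\Free_n$, let $I_k(r)$ be the set of $u \in \Sigma^k$ such that the
concatenation of $u$ and $r$ is reduced. Let $J_k(r)$ be the set of
$v \in \Sigma^{d-k}$ such that the concatenation of $v^{-1}$ and
$r$ is reduced. Take a reduced $w \in \Sigma^d$ and $s \in
\Free_n$, and let $v$ be the final segment of $w$ that cancels in
the product $ws$. If $v$ has $d-k$ letters, then $$w = uv, \qquad s
= v^{-1} r, \qquad ws = ur \qquad \mbox{with} \ u \in I_k(r), \ v
\in J_k(r).$$ Conversely, each such quadruple $(k,r,u,v)$ with $uv$
reduced comes from exactly one pair $(w,s)$. Since $a_{uv} = 0$
when $uv$ is not reduced, finitely supported functions $\xi, \eta:
\Free_n \to \mathcal{H}$ satisfy $$\sum_{w,s} \big\langle a_w
\xi(s), \eta(ws) \big\rangle = \sum_{k=0}^d \sum_{r \in \Free_n} \
\sum_{u \in I_k(r), \, v \in J_k(r)} \big\langle a_{uv} \,
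\xi(v^{-1}r), \eta(ur) \big\rangle.$$ The modulus of the innermost
sum is at most $$\big\| [a]_k \big\|_\infty \Big( \sum_{v \in
J_k(r)} \|\xi(v^{-1}r)\|^2 \Big)^{1/2} \Big( \sum_{u \in I_k(r)}
\|\eta(ur)\|^2 \Big)^{1/2}.$$ For fixed $k$, the maps $(r,v)
\mapsto v^{-1}r$ and $(r,u) \mapsto ur$ are injective on these
index sets, since no cancellation occurs. By the Cauchy--Schwarz
inequality, the sum over $r$ is therefore at most $\|[a]_k\|_\infty
\|\xi\| \|\eta\|$. This proves (a).
\end{proof}

\subsection{The general case}

Let $\Sigma = \{g_1, \ldots, g_n\}$ and consider the maps $$Ta =
\sum_{w \in \Sigma^d} a_w \otimes \lambda(w) \qquad \mbox{and}
\qquad Fy = \big( \widehat{y}(w) \big)_{w \in \Sigma^d}.$$ Both are
continuous for every $p$, because $\Sigma^d$ is finite.

\begin{theorem} \label{Theorem-Main}
For all families $a$ in $L_p(\varphi)$ and all $y \in L_p(\varphi
\otimes \tau)$, $$\begin{array}{lllcl} \|Ta\|_p \le (d+1)
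\|a\|_{\Max_p}, & \quad & \|Fy\|_{\Max_p} \le \|y\|_p & \quad &
\mbox{if} \ 2 \le p \le \infty, \\ [3pt] \|Ta\|_p \le
\|a\|_{\Max_p}, & \quad & \|Fy\|_{\Max_p} \le (d+1) \|y\|_p & \quad
& \mbox{if} \ 1 \le p \le 2. \end{array}$$
\end{theorem}

\begin{proof}
For $p = \infty$ this is Lemma \ref{Lemma-Buchholz}, and for $p=2$
both maps are contractive by Parseval's identity. Let $2 < p <
\infty$. By density we may take $y$ and the $a_w$ in $L_2 \cap
L_\infty$. Proposition \ref{Proposition-Interpolation} with
$\mathrm{C} = d+1$ then gives the estimate for $T$. The same
proposition in degree $0$, with $\mathrm{C} = 1$, applies to each
map $y \mapsto [Fy]_k$ and gives the estimate for $F$.

Now let $1 \le p < 2$, with conjugate exponent $p'$. The pairing
$\langle a,b \rangle = \sum_w \varphi(a_w b_w^*)$ equals the trace
of $[a]_k [b]_k^*$ for every $k$. So the dual of the norm
$\|[\,\cdot\,]_k\|_p$ is $\|[\,\cdot\,]_k\|_{p'}$. The dual of a
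sum of normed spaces is the intersection of their duals, and hence
the dual of the $\Max_p$ norm is the $\Max_{p'}$ norm. Finally,
$$(\varphi \otimes \tau) \big( (Ta) \, y^* \big) = \langle a, Fy
\rangle.$$ Thus the norms of $T$ and $F$ at the exponent $p$ are
those of $F$ and $T$, respectively, at the exponent $p'$.
\end{proof}

Since $FTa = a$ and $TF = \id \otimes \mathrm{P}$, Theorem
\ref{Theorem-Main} gives the inequalities stated in the
Introduction, together with $\|\id \otimes \mathrm{P}\| \le d+1$ on
$L_p(\varphi \otimes \tau)$.

The operator space assertions are a standard reformulation of the
case $\M = M_m$. By \cite[Lemma 1.7]{P}, the c.b. norm of a map $S:
E_1 \to E_2$ is the supremum over $m$ of the norms of $\id \otimes
S: S_p^m[E_1] \to S_p^m[E_2]$. Here $S_p^m[L_p(\tau)] =
L_p(\mathrm{Tr} \otimes \tau)$, and the norm of $S_p^m[C_p^{n^k}
\otimes_h R_p^{n^{d-k}}]$ is $\|[\,\cdot\,]_k\|_p$. The space
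$\Max_p(n,d)$ is a subspace or a quotient of a direct sum of these
$d+1$ Schatten classes. For any of the usual direct sums, the
$S_p^m$ norm lies between the maximum and the sum of the norms of
the components. So the norm of $S_p^m[\Max_p(n,d)]$ agrees with
$\|\cdot\|_{\Max_p}$ up to a factor of at most $d+1$. This
completes the proof of the Theorem.

\begin{remark}
The interpolation theorem of \cite{PP} follows at once. Let $0 <
\theta < 1$ and $1/p = (1-\theta)/2$, and let $\|\cdot\|_\theta$ be
the norm of the complex interpolation space $(\Max_2,
\Max_\infty)_\theta$ of families. The maps $a \mapsto [a]_k$ and
$F$ are contractive at both endpoints, and $(L_2, L_\infty)_\theta
= L_p$. Therefore $$\|a\|_{\Max_p} \le \|a\|_\theta =
\|FTa\|_\theta \le \|Ta\|_p \le (d+1) \|a\|_{\Max_p}.$$
\end{remark}

\subsection{Reduced words of length $d$}

We now take $\Sigma = \{g_1^{\pm 1}, \ldots, g_n^{\pm 1}\}$ and
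define $\|a\|_{\Max_p}$ by the same formulas over this alphabet.
The second result of \cite{PP} reads as follows.

\begin{corollary}
Let $1 \le p \le \infty$ and let $a = (a_w)_{w \in \Sigma^d}$ be a
family in $L_p(\varphi)$ that vanishes on non-reduced strings. Then
$$\frac{1}{2d} \, \|a\|_{\Max_p} \le \Big\| \sum_{w \in \Sigma^d}
a_w \otimes \lambda(w) \Big\|_p \le 2d \, \|a\|_{\Max_p}.$$ The
natural projection of $L_p(\tau)$ onto the span of the reduced
words of length $d$ has c.b. norm at most $4d$.
\end{corollary}

\begin{proof}
For an arbitrary family $a$, define $Ta$ by summing over the
reduced strings only. Define $(Fy)_w$ to be $\widehat{y}(w)$ if $w$
is reduced and $0$ otherwise. These maps are still contractive for
$p=2$ and adjoint to each other.

Let $X$ be a matrix over $\M$ indexed by $\Sigma^k \times
\Sigma^{d-k}$. Form $X'$ by setting to zero the rows and columns
whose index is not reduced. Form $X^\circ$ by setting to zero the
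entries $X_{u,v}$ for which $uv$ is not reduced. If $k = 0$ or $k =
d$, then $X^\circ = X'$. Otherwise $$X^\circ = X' - \sum_{h \in
\Sigma} \mathrm{Q}_h X' \mathrm{R}_h,$$ where $\mathrm{Q}_h$
selects the rows ending in $h$ and $\mathrm{R}_h$ selects the
columns beginning with $h^{-1}$. The last sum is block diagonal, so
$\|X^\circ\|_\infty \le 2 \|X'\|_\infty \le 2 \|X\|_\infty$. We
apply this to $X = [a]_k$ and to $X = (\widehat{y}(uv))$. Lemma
\ref{Lemma-Buchholz} then gives $$\|Ta\|_\infty \le \big( 2 +
2(d-1) \big) \|a\|_{\Max_\infty} = 2d \, \|a\|_{\Max_\infty},
\qquad \|Fy\|_{\Max_\infty} \le 2 \|y\|_\infty.$$ Since $2d \ge
d+1$, the proof of Theorem \ref{Theorem-Main} applies unchanged,
with the constants $2d$ and $2$ in place of $d+1$ and $1$. To
conclude, note that $FTa = a$ when $a$ vanishes on non-reduced
strings, and that $TF$ is the natural projection tensored with the
identity of $L_p(\varphi)$.
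\end{proof}

\noindent \textsc{Key words and phrases}: Non-commutative
Khintchine inequality, free group, spectral truncation.

\vskip5pt

\noindent \textsc{2020 Mathematics Subject Classification}: 46L07,
46L52, 46L54.

\end{document}
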